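\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Cs}{\mathbb{C}^*}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}

\title{\bf\boldmath A short proof of the generalized Sears--Slater transformation\\
and of the determinant formula of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-contained proofs are given for the connection formula and the determinant formula of Ito and Noumi for the Jackson integral of type $BC_n$. The connection formula, together with its explicit coefficients, is obtained by applying one-variable Lagrange interpolation $n$ times with moving nodes. The determinant is evaluated by Liouville's theorem and a recursion of Pascal type. Neither a kernel function nor a $q$-difference equation in the parameters is used, and the determinant of Aomoto and Ito, on which the original proof rests, is obtained as a special case.
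\end{abstract}

\section{Introduction}

Let $q$ be a complex number with $0<|q|<1$. We write
\begin{gather*}
(u)_\infty=\prod_{l\ge0}(1-uq^l),\qquad (u)_\nu=\frac{(u)_\infty}{(uq^\nu)_\infty},\\
\theta(u)=(u)_\infty(q/u)_\infty,\qquad e(u;v)=u^{-1}\theta(uv)\theta(u/v).
\end{gather*}
A double sign in the argument of $(\ )_\infty$ or $\theta$ means the product over all choices of signs. For $a=(a_1,\ldots,a_{2s+2})\in(\Cs)^{2s+2}$ and $A=a_1\cdots a_{2s+2}$, the sum
$$
\sum_{\nu\in\mathbb{Z}}\frac{1-z^2q^{2\nu}}{1-z^2}\Big(\frac{q^s}{A}\Big)^{\nu}
\prod_{m=1}^{2s+2}\frac{(a_mz)_\nu}{(qz/a_m)_\nu}
$$
is a very well-poised balanced ${}_{2r}\psi_{2r}$ series with $r=s+2$. When $s=1$ it is evaluated by {\it Bailey's sum} \cite[(5.3.1)]{GR}. In general the {\it Sears--Slater transformation} \cite[(5.5.2)]{GR} expresses it through its values at $s$ generic points $z=x_1,\ldots,x_s$. Ito and Noumi \cite{IN16} extended both results to multiple series. Our purpose is to give simpler proofs of their theorems, which we now recall in their notation.

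Let $s,n\ge1$, $a_m=q^{\alpha_m}$ and $t=q^\tau$. For $z\in(\Cs)^n$ put
\begin{align*}
\Phi(z)&=\prod_{i=1}^n\prod_{m=1}^{2s+2}z_i^{\frac12-\alpha_m}\frac{(qz_i/a_m)_\infty}{(a_mz_i)_\infty}
\prod_{1\le j<k\le n}z_j^{1-2\tau}\frac{(qz_jz_k^{\pm1}/t)_\infty}{(tz_jz_k^{\pm1})_\infty},\\
\Delta(z)&=\prod_{i=1}^n\frac{1-z_i^2}{z_i}\prod_{1\le j<k\le n}\frac{(1-z_j/z_k)(1-z_jz_k)}{z_j},\\
\Theta(z)&=\prod_{i=1}^n\frac{z_i^s\,\theta(z_i^2)}{\prod_{m=1}^{2s+2}z_i^{\alpha_m}\theta(a_mz_i)}
\prod_{1\le j<k\le n}\frac{\theta(z_jz_k^{\pm1})}{z_j^{2\tau}\theta(tz_jz_k^{\pm1})}.
\end{align*}
The {\it Jackson integral of type $BC_n$} of a function $\varphi$, and its {\it regularization}, are
\begin{equation}\label{eq:Jackson}
\la\varphi,z\ra=(1-q)^n\sum_{\nu\in\mathbb{Z}^n}\varphi(zq^\nu)\Phi(zq^\nu)\Delta(zq^\nu),
\qquad \lla\varphi,z\rra=\frac{\la\varphi,z\ra}{\Theta(z)},
\end{equation}
where $zq^\nu=(z_1q^{\nu_1},\ldots,z_nq^{\nu_n})$. We say that the Jackson integral {\it converges} if it does so as a meromorphic function of $z$, that is, normally on compact sets outside some hypersurface. The group $W_n=\{\pm1\}^n\rtimes\mathfrak{S}_n$ acts by permuting and inverting the $z_i$.

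The two index sets
\begin{align*}
B_{s,n}&=\{\lambda\in\mathbb{Z}^n\,;\,s-1\ge\lambda_1\ge\cdots\ge\lambda_n\ge0\},\\
Z_{s,n}&=\{\mu\in\mathbb{N}^s\,;\,|\mu|=\mu_1+\cdots+\mu_s=n\},\qquad \mathbb{N}=\{0,1,2,\ldots\},
\end{align*}
both have $\binom{s+n-1}{n}$ elements, and we order each of them lexicographically. To $\lambda\in B_{s,n}$ corresponds the symplectic Schur function
$$
\chi_\lambda(z)=\frac{\det\big(z_i^{\lambda_j+n-j+1}-z_i^{-(\lambda_j+n-j+1)}\big)_{i,j=1}^n}
{\det\big(z_i^{n-j+1}-z_i^{-(n-j+1)}\big)_{i,j=1}^n},
$$
and to $\mu\in Z_{s,n}$ and $x\in(\Cs)^s$ corresponds the point
$$
x_\mu=(x_1,x_1t,\ldots,x_1t^{\mu_1-1},\ \ldots,\ x_s,x_st,\ldots,x_st^{\mu_s-1})\in(\Cs)^n .
$$
As we shall see, the Jackson integrals of all the $\chi_\lambda$ converge when
\begin{equation}\label{eq:domain}
|q|<|A|\min\{|t|^{n-1},|t|^{2n-2}\}.
\end{equation}

\begin{thm}[Determinant formula {\cite[Theorem 1.2]{IN16}}]\label{thm:det}
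Under the condition \eqref{eq:domain},
\begin{equation}\label{eq:det}
\det\big(\lla\chi_\lambda,x_\mu\rra\big)_{\lambda\in B_{s,n},\,\mu\in Z_{s,n}}=C_{s,n}(a)\,V_{s,n}(x)
\end{equation}
for all $x\in(\Cs)^s$, where
\begin{align*}
C_{s,n}(a)&=\prod_{k=1}^n\bigg[\bigg((1-q)\frac{(q)_\infty(qt^{-(n-k+1)})_\infty}{(qt^{-1})_\infty}\bigg)^{\!s}\,
\frac{\prod_{1\le i<j\le2s+2}(qt^{-(n-k)}a_i^{-1}a_j^{-1})_\infty}{(qt^{-(n+k-2)}A^{-1})_\infty}\bigg]^{\binom{s+k-2}{k-1}},\\
V_{s,n}(x)&=\prod_{k=1}^n\bigg[\prod_{r=0}^{n-k}\prod_{1\le i<j\le s}
\frac{\theta(t^{2r-(n-k)}x_i/x_j)\,\theta(t^{n-k}x_ix_j)}{t^rx_i}\bigg]^{\binom{s+k-3}{k-1}}.
\end{align*}
\end{thm}

The case $x=(a_1,\ldots,a_s)$ is due to Aomoto and Ito \cite[Theorem 1.3]{AI}, the case $s=1$ is van Diejen's sum \cite{vD}, and the case $s=n=1$ is Bailey's sum. For fixed $i<j$ there are $\binom{s+k-3}{k-1}$ vectors $\nu\in\mathbb{N}^s$ with $|\nu|<n$, $\nu_i=r$ and $\nu_j=n-k-r$. Hence the second factor has the shorter form
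\begin{equation}\label{eq:V}
V_{s,n}(x)=\prod_{\nu\in\mathbb{N}^s,\ |\nu|<n}\ \prod_{1\le i<j\le s}e(x_it^{\nu_i};x_jt^{\nu_j}).
\end{equation}

We turn to the connection formula. Let $H_{s-1,n}$ be the space of $W_n$-invariant holomorphic functions on $(\Cs)^n$ which, for each $i$, are multiplied by $(qz_i^2)^{-(s-1)}$ under $z_i\mapsto qz_i$. For $\mu\in Z_{s,n}$ define
\begin{equation}\label{eq:E}
E_\mu(x;z)=\sum_{\substack{K_1\sqcup\cdots\sqcup K_s=\{1,\ldots,n\}\\ |K_i|=\mu_i}}\ 
\prod_{i=1}^s\prod_{k\in K_i}\prod_{\substack{1\le j\le s\\ j\ne i}}
\frac{\theta\big(x_jt^{\mu_j^{(k-1)}}z_k^{\pm1}\big)}
{\theta\big(x_jt^{\mu_j^{(k-1)}}(x_it^{\mu_i^{(k-1)}})^{\pm1}\big)},
\end{equation}
where $\mu_i^{(k)}=|K_i\cap\{1,\ldots,k\}|$. These are the {\it elliptic Lagrange interpolation functions of type $BC_n$}.

\begin{thm}[Interpolation {\cite[Theorems 1.3 and 1.4]{IN16}}]\label{thm:E}
If $V_{s,n}(x)\ne0$, the functions $E_\mu(x;z)$ $(\mu\in Z_{s,n})$ form a basis of $H_{s-1,n}$, and it is the only basis with $E_\mu(x;x_\nu)=\delta_{\mu\nu}$ for all $\mu,\nu\in Z_{s,n}$.
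\end{thm}

\begin{thm}[Connection formula {\cite[Theorem 1.5]{IN16}}]\label{thm:conn}
Let $\varphi$ be a $W_n$-invariant holomorphic function on $(\Cs)^n$ whose Jackson integral converges. If $V_{s,n}(x)\ne0$, then
\begin{equation}\label{eq:conn}
\lla\varphi,z\rra=\sum_{\mu\in Z_{s,n}}\lla\varphi,x_\mu\rra\,E_\mu(x;z).
\end{equation}
\end{thm}

For $n=1$ and $\varphi=1$ this is the Sears--Slater transformation; see \cite{IS}. The three statements are those of \cite{IN16}, except that we have spelled out the genericity of $x$ and the convergence which is tacitly assumed there (compare \cite[Lemma 1.1]{IN18}).

In \cite{IN16} the interpolation functions are constructed from a dual Cauchy kernel in $s-1$ auxiliary variables. This requires a basis in those variables, a triangularity lemma and the dimension of a space of theta functions, after which \eqref{eq:E} is derived from a splitting formula. Theorem \ref{thm:det} is then reduced to the theorem of Aomoto and Ito by factoring a transition matrix into $s$ triangular matrices. That theorem is the main result of the long paper \cite{AI}, where it is proved through $q$-difference equations for the determinant. The later work on type $A_n$ \cite{IN18} and on elliptic integrals \cite{IN19} likewise relies on the kernel, on $q$-difference equations and on asymptotic analysis.

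The proofs below rest on three observations.
\begin{enumerate}
\item Appending the coordinate $x_it^{\mu_i}$ to $x_\mu$ gives, up to order, another point of the same kind. So one may interpolate in one variable at a time, and \eqref{eq:E} is what results.
\item At each zero of a factor $(qt^{-r}a_i^{-1}a_j^{-1})_\infty$, whole columns of the matrix in \eqref{eq:det} vanish term by term for a suitable $x$. By Liouville's theorem, the determinant divided by these factors depends on $a$ only through $A$.
\item We may therefore take two of the parameters to be $x_s$ and $x_s^{-1}$. The matrix then becomes block triangular, and its diagonal blocks are the matrices for $(s,n-1)$ and $(s-1,n)$.
\end{enumerate}
Only standard facts of complex analysis are assumed. In particular we use no summation formula and no result of \cite{AI} or \cite{IN16}.

Several ingredients have been used before. The first observation is a theta function version of de Boor's algorithm for symmetric multiaffine maps, in the multivariate form used in spline theory \cite{DMS}. The symmetric form of the series and the cancellation of its poles in Section \ref{sec:series} are known \cite{Mac,vD,AI}, and so is its truncation at the points $(a_j,a_jt,\ldots)$ \cite{vD}. Finding factors of a determinant from drops in rank is a standard method \cite[Section 2.4]{Kr}. The passage from parameters $(u,u^{-1})$ in $n$ variables to $(tu,tu^{-1})$ in $n-1$ variables occurs for elliptic integrals in \cite{IN17}, as a limit in which the contour is pinched. There, and for determinants in \cite[Section 5]{IN19}, such a recursion fixes the constant left undetermined by the $q$-difference equations. What appears to be new is the use of the first observation in this problem, and the argument which replaces the $q$-difference equations by Liouville's theorem, so that the recursion yields the whole formula, including its dependence on $x$.

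The plan is as follows. Theorem \ref{thm:E} is proved in Section \ref{sec:interp}, and the regularity and convergence of $\lla\varphi,z\rra$ in Section \ref{sec:series}. Sections \ref{sec:zeros} and \ref{sec:rec} establish the second and third observations, and Section \ref{sec:main} deduces Theorems \ref{thm:det} and \ref{thm:conn}. For the connection formula alone, only Section \ref{sec:interp} and Lemma \ref{lem:reg} are needed.

\section{\boldmath Construction of the $BC_n$ interpolation functions by moving nodes}\label{sec:interp}

The aim of this section is Theorem \ref{thm:E}. From $\theta(qu)=\theta(u^{-1})=-u^{-1}\theta(u)$ we get
\begin{equation}\label{eq:e}
e(u;v)=e(u^{-1};v)=-e(v;u),\qquad e(uq^l;v)=q^{-l^2}u^{-2l}e(u;v)\quad(l\in\mathbb{Z}).
\end{equation}

\begin{lem}[Lagrange formula]\label{lem:one}
Let $y\in(\Cs)^s$ satisfy $e(y_i;y_j)\ne0$ for $i\ne j$. Then every $g\in H_{s-1,1}$ satisfies
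$$
g(u)=\sum_{i=1}^sg(y_i)\,\ell_i(y;u),\qquad
\ell_i(y;u)=\prod_{j\ne i}\frac{e(u;y_j)}{e(y_i;y_j)}
=\prod_{j\ne i}\frac{\theta(y_ju^{\pm1})}{\theta(y_jy_i^{\pm1})}.
$$
\end{lem}

\proof
By continuity we may assume that no $y_i^2$ lies in $q^{\mathbb{Z}}$. The difference of the two sides belongs to $H_{s-1,1}$ and vanishes at the $2s$ points $y_i,y_i^{-1}$, which are distinct modulo $q^{\mathbb{Z}}$. By the argument principle, a nonzero element of $H_{s-1,1}$ has only $2s-2$ zeros modulo $q^{\mathbb{Z}}$. \qed

\par\medskip\noindent
{\bf Proof of Theorem \ref{thm:E}.}
Let $\epsilon_1,\ldots,\epsilon_s$ be the unit vectors of $\mathbb{N}^s$, and let $f\in H_{s-1,n}$. For $1\le k\le n$ and $\nu\in Z_{s,k-1}$, apply Lemma \ref{lem:one} to the variable $z_k$ of $f(x_\nu,z_k,\ldots,z_n)$, with the nodes $xt^\nu=(x_1t^{\nu_1},\ldots,x_st^{\nu_s})$. These nodes are allowed by \eqref{eq:V}. Since $(x_\nu,x_it^{\nu_i})$ is a permutation of $x_{\nu+\epsilon_i}$ and $f$ is symmetric, the result is
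$$
f(x_\nu,z_k,\ldots,z_n)=\sum_{i=1}^s\ell_i(xt^\nu;z_k)\,f(x_{\nu+\epsilon_i},z_{k+1},\ldots,z_n).
$$
Starting from $f(z)$, use this for $k=1,\ldots,n$ in turn, and let $K_i$ be the set of steps at which the index $i$ is chosen. At step $k$ the vector $\nu$ is then $\mu^{(k-1)}$. By the definition \eqref{eq:E} we arrive at
\begin{equation}\label{eq:interp}
f(z)=\sum_{\mu\in Z_{s,n}}f(x_\mu)\,E_\mu(x;z)\qquad(f\in H_{s-1,n}).
\end{equation}

In particular the evaluation map $H_{s-1,n}\to\mathbb{C}^{Z_{s,n}}$, $f\mapsto(f(x_\mu))_\mu$, is injective. The $s^n$ products $\ell_{i_1}(x;z_1)\cdots\ell_{i_n}(x;z_n)$ are linearly independent, so their sums over $\mathfrak{S}_n$-orbits are $|Z_{s,n}|$ independent elements of $H_{s-1,n}$. Hence the evaluation map is bijective, and there is a unique basis $\{f_\mu\}$ with $f_\mu(x_\nu)=\delta_{\mu\nu}$. Taking $f=f_\mu$ in \eqref{eq:interp} gives $f_\mu(z)=E_\mu(x;z)$. \qed

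\section{\boldmath Symmetric expression for $\lla\varphi,z\rra$}\label{sec:series}

We next rewrite the regularized Jackson integral so that its symmetry is visible. In this section $s=0$ is also allowed. Put
$$
M(z;a)=\prod_{i=1}^n\frac{\prod_{m=1}^{2s+2}(qz_i^{\pm1}/a_m)_\infty}{(qz_i^{\pm2})_\infty}
\prod_{1\le j<k\le n}\frac{(qz_j^{\pm1}z_k^{\pm1}/t)_\infty}{(qz_j^{\pm1}z_k^{\pm1})_\infty}.
$$
The definition of $\theta$ gives $\Phi\Delta=M\Theta$, and its quasi-periodicity gives
$\Theta(zq^\nu)=\Theta(z)\prod_i(q^{\nu_i^2}z_i^{2\nu_i})^{s-1}$. Indicating the parameters by a subscript when necessary, we thus have
\begin{equation}\label{eq:series}
\lla\varphi,z\rra_a=(1-q)^n\sum_{\nu\in\mathbb{Z}^n}\varphi(zq^\nu)M_\nu(z;a),\qquad
M_\nu(z;a)=M(zq^\nu;a)\prod_{i=1}^n(q^{\nu_i^2}z_i^{2\nu_i})^{s-1}.
\end{equation}
Here $s$ and $n$ are always read off from the lengths of $a$ and $z$. Each $M_\nu$ is symmetric in the $a_m$, and $M_{w\nu}(wz;a)=M_\nu(z;a)$ for $w\in W_n$. Moreover $\delta(z)M_\nu(z;a)$ is holomorphic in $(z,a,t)$, where
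$$
\delta(z)=\prod_{i=1}^n\theta(z_i^2)\prod_{1\le j<k\le n}\theta(z_jz_k^{\pm1}).
$$

\begin{lem}[Regularity]\label{lem:reg}
If $\varphi$ is holomorphic and $W_n$-invariant and its Jackson integral converges, then $\lla\varphi,z\rra\in H_{s-1,n}$.
\end{lem}

\proof
Put $f(z)=\lla\varphi,z\rra$. By the maximum principle, a series of holomorphic functions which converges normally outside a hypersurface does so everywhere. Hence $\delta f$ is holomorphic. The function $f$ is $W_n$-invariant by \eqref{eq:series}, and it has the required quasi-periodicity because $\la\varphi,z\ra$ is $q$-periodic.

It remains to exclude poles along the components of $\delta=0$, on each of which $\delta$ has a simple zero. The hypersurfaces $z_i^2=q^l$, $z_j/z_k=q^l$ and $z_jz_k=q^l$ are fixed pointwise by the reflections
$$
z_i\mapsto q^l/z_i,\qquad (z_j,z_k)\mapsto(q^lz_k,q^{-l}z_j),\qquad (z_j,z_k)\mapsto(q^l/z_k,q^l/z_j),
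$$
respectively. Choose $c$ with $c^2\notin q^{\mathbb{Z}}$. The function $f(z)/\prod_ie(z_i;c)^{s-1}$ is $W_n$-invariant and $q$-periodic, hence invariant under these reflections. So its order along each component is even. This order is also that of $f$, and it is at least $-1$. It is therefore nonnegative. \qed

\begin{lem}[Convergence]\label{lem:conv}
Let $\varphi$ be a $W_n$-invariant Laurent polynomial of degree at most $\kappa$ in each $z_i$. In the region
$|q|^{s-\kappa}<|A|\min\{|t|^{n-1},|t|^{2n-2}\}$,
the series \eqref{eq:series} multiplied by $\delta(z)$ converges normally in $(z,a,t)$, and $\lla\varphi,z\rra_a$ is holomorphic in $(z,a,t)$.
\end{lem}

\proof
By symmetry it suffices to sum over $\nu_1\ge\cdots\ge\nu_n\ge0$. For such $\nu$, the function $\delta M_\nu=\delta(z)\Phi(zq^\nu)\Delta(zq^\nu)/\Theta(z)$ is the product of $\prod_i(q^st^{-2(n-i)}/A)^{\nu_i}$ and a fixed number of factors
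$$
1-uq^l,\qquad (uq^l)_\infty,\qquad \theta(u)/(uq^l)_\infty=(q/u)_\infty(u)_l .
$$
Here $l\ge0$, and $u$ is a monomial in $q,z,a,t$ independent of $\nu$. These factors are locally bounded, uniformly in $l$. Also $\varphi(zq^\nu)=O(|q|^{-\kappa(\nu_1+\cdots+\nu_n)})$. Writing $\nu_i=l_i+\cdots+l_n$ with $l_k\ge0$, we find that the general term is locally bounded by a constant times
$\prod_{k=1}^n|q^{s-\kappa}t^{-(2n-k-1)}/A|^{kl_k}$,
which is summable. Thus $\delta(z)\lla\varphi,z\rra_a$ is holomorphic in $(z,a,t)$. It vanishes on $\delta=0$ by Lemma \ref{lem:reg}, so it is divisible by $\delta$. \qed

\section{Zeros and growth of the determinant}\label{sec:zeros}

From now on we assume \eqref{eq:domain} and denote the left-hand side of \eqref{eq:det} by $D=D_{s,n}(x;a)$. It is symmetric in the $a_m$, and holomorphic in $(x,a,t)$ by Lemma \ref{lem:conv} with $\kappa=s-1$. This section determines how $D$ depends on $a$ when $A$ is fixed.

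For $0\le r<n$ and any $i\in\{1,\ldots,s\}$, put
\begin{equation}\label{eq:d}
d_r=|Z_{s,n-1-r}|=|\{\mu\in Z_{s,n}\,;\,\mu_i>r\}|,
\end{equation}
and set $d_n=0$. Summing over $r$ and $i$ gives $s\sum_rd_r=L$, where $L=n|Z_{s,n}|$. We define
$$
P(a)=\prod_{r=0}^{n-1}\ \prod_{1\le i<j\le2s+2}(qt^{-r}a_i^{-1}a_j^{-1})_\infty^{\,d_r}.
$$
We call nonzero complex numbers {\it independent} if no nontrivial Laurent monomial in them equals~$1$.

\begin{lem}[Vanishing]\label{lem:vanish}
Suppose that $a_ia_jt^r=q^l$ with $i\ne j$, $0\le r<n$ and $l\ge1$, and that $q,t,a_j$ are independent. Then the matrix $(\lla\chi_\lambda,x_\mu\rra)_{\lambda,\mu}$ has corank at least $d_r$.
\end{lem}

\proof
Choose $y\in(\Cs)^s$ with $y_1=a_j$ and $q,t,y_1,\ldots,y_s$ independent, so that $V_{s,n}(y)$ and all $\delta(y_\mu)$ are nonzero. If $\mu_1>r$, the point $y_\mu$ begins with $a_j,a_jt,\ldots,a_jt^r$. The numerator of $M(y_\mu q^\nu;a)$ then contains the factor
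$$
(q^{1+\nu_1})_\infty\,(q^{1+\nu_2-\nu_1})_\infty\cdots(q^{1+\nu_{r+1}-\nu_r})_\infty\,(q^{1-l-\nu_{r+1}})_\infty ,
$$
which comes from $(qz_1/a_j)_\infty$, the $(qt^{-1}z_{k+1}/z_k)_\infty$ with $k\le r$, and $(qz_{r+1}^{-1}/a_i)_\infty$. It is nonzero only if $0\le\nu_1\le\cdots\le\nu_{r+1}\le-l$, which is impossible. So all the functions $\lla\chi_\lambda,z\rra$ vanish at the $d_r$ points $y_\mu$ with $\mu_1>r$. By Theorem \ref{thm:E} they span a subspace of $H_{s-1,n}$ of dimension at most $|Z_{s,n}|-d_r$. \qed

\begin{prop}\label{prop:Liouville}
The meromorphic function $D_{s,n}(x;a)/P(a)$ depends on $a$ only through $A$.
\end{prop}

\proof
Write $a=(v,p/v,b)$ with $b=(b_1,\ldots,b_{2s})$, and regard $D$ and $P$ as functions of $v\in\Cs$. Any change of $a$ which preserves $A$ is composed of such changes in two coordinates. By symmetry it is therefore enough to prove $D(v)P(v')=D(v')P(v)$.

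Put $\rho=|q|$ and $\eta=1/(4L)$. The condition \eqref{eq:domain} defines a connected Reinhardt domain in the variables $(p,b,t,x)$, and this domain contains the real torus
$$
|p|=\rho,\qquad |b_1|=\cdots=|b_{2s}|=\rho^{-\eta},\qquad |t|=|x_1|=\cdots=|x_s|=1.
$$
By Laurent expansion it suffices to prove the identity on a dense subset of this torus. So we fix a point of the torus at which $q,p,t$, the $b_m$ and the $x_i$ are independent.

The zeros of $P(v)$ are then the solutions of $vb_mt^r=q^l$ and of $(p/v)b_mt^r=q^l$ with $l\ge1$. They are mutually distinct and have order $d_r$. The determinant of a holomorphic matrix vanishes to an order at least equal to its corank. Hence, by Lemma \ref{lem:vanish}, $D/P$ is holomorphic on $\Cs$.

We estimate $D/P$ on the circles $|v|=\rho^{N+1/2}$ as the integer $N$ tends to $+\infty$. Let $z=x_\mu$, so that $|z_i|=1$ and $\delta(z)\ne0$. With $w_i=z_iq^{\nu_i}$ we have
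\begin{equation}\label{eq:split}
M_\nu(z;a)=M_\nu(z;b)\prod_{i=1}^nq^{\nu_i^2}z_i^{2\nu_i}\,(qw_i^{\pm1}/v)_\infty(qvw_i^{\pm1}/p)_\infty .
\end{equation}
The four infinite products with index $i$ have arguments of moduli $\rho^{1/2\pm(N+\nu_i)}$ and $\rho^{1/2\pm(N-\nu_i)}$. For $k\in\mathbb{Z}$ put
$$
\vartheta(k)=\prod_{l\ge0}(1+\rho^{l+1/2+k})(1+\rho^{l+1/2-k}).
$$
Since $\vartheta(k+1)=\rho^{-k-1/2}\vartheta(k)$, we have $\vartheta(k)=\rho^{-k^2/2}\vartheta(0)$. The $i$th factor in \eqref{eq:split} therefore has modulus at most
$$
\rho^{\nu_i^2}\,\vartheta(N+\nu_i)\,\vartheta(N-\nu_i)=\vartheta(0)^2\rho^{-N^2},
$$
whatever $\nu_i$ is. The series $\sum_\nu|\chi_\lambda(zq^\nu)M_\nu(z;b)|$ does not involve $v$. It converges by Lemma \ref{lem:conv}, applied with $s-1$ in place of $s$ and $\kappa=s-1$, because $|b_1\cdots b_{2s}|>1$. Thus every entry of the matrix is $O(\rho^{-nN^2})$, and
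$$
D=O(\rho^{-LN^2}).
$$

On the other hand, $P$ contains $2s\sum_rd_r=2L$ factors $(qt^{-r}v^{-1}b_m^{-1})_\infty$, counted with multiplicity. Each has modulus at least
$$
\prod_{l\ge0}|1-\rho^{l+1/2+\eta-N}|\ \ge\ \rho^{\eta N-N^2/2}\prod_{l\ge0}(1-\rho^{l+1/2+\eta})(1-\rho^{l+1/2-\eta}),
$$
as is seen by extracting the power of $\rho$ from the factors with $l<N$. The other factors of $P$ are nonzero constants or tend to $1$. Consequently
$$
D/P=O(\rho^{-2L\eta N})=O(|v|^{-1/2})
$$
on these circles. By Cauchy's inequalities, the Laurent series of $D/P$ has no negative powers of $v$. Being invariant under $v\mapsto p/v$, it has no positive powers either. \qed

\section{Recursion formula for the determinant}\label{sec:rec}

We now show that the two sides of \eqref{eq:det} obey the same recursion when
$$
x=(x',u),\qquad a=(b,u,u^{-1}),\qquad x'=(x_1,\ldots,x_{s-1}),\quad b=(b_1,\ldots,b_{2s}).
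$$
In this section $x',u,b,t$ are generic, subject to \eqref{eq:domain}. We put
$$
\tilde a=(b,tu,tu^{-1}),\qquad g=(1-q)(q)_\infty^2\prod_{m=1}^{2s}(qu^{\pm1}/b_m)_\infty .
$$
The entries of $b$ and of $\tilde a$ have products $A$ and $t^2A$. Hence \eqref{eq:domain} also holds for $b$ in $n$ variables, and for $\tilde a$ in $n-1$ variables if $n\ge2$. A Jackson integral in no variables is its integrand, and an empty determinant is $1$. Thus $D_{s,0}=D_{0,n}=1$.

\begin{lem}[Specialization]\label{lem:spec}
Put $\xi_i=z_i+z_i^{-1}-u-u^{-1}$ and $z'=(z_1,\ldots,z_{n-1})$. Let $\varphi$ and $\psi$ be $W_n$-invariant Laurent polynomials of degrees at most $s-1$ and $s-2$, respectively, in each variable. Then
\begin{align}
\lla\varphi,(z',u)\rra_a&=g\,\lla\varphi(\,\cdot\,,u),z'\rra_{\tilde a},\label{eq:spec1}\\
\lla\xi_1\cdots\xi_n\psi,z\rra_a&=\lla\psi,z\rra_b\prod_{i=1}^ne(z_i;u).\label{eq:spec2}
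\end{align}
\end{lem}

\proof
For generic $z'$ and $z$, both identities hold term by term in \eqref{eq:series}. At $z_n=u$ the term $M_\nu$ contains $(q^{1+\nu_n})_\infty(q^{1-\nu_n})_\infty$, so only the terms with $\nu_n=0$ survive. In $M((z',u);a)$, the factors $(qz_i^{\pm1}u^{\pm1})_\infty$ due to the last two parameters cancel the denominators of the factors indexed by $(i,n)$. What remains is $(1-q)M((z',u);a)=g\,M(z';\tilde a)$, and this gives \eqref{eq:spec1}.

Next, $\xi_i=-u^{-1}(1-uz_i)(1-u/z_i)$, so that $\xi_i\,(qz_i^{\pm1}u^{\pm1})_\infty=e(z_i;u)$. Hence
$\xi_1\cdots\xi_nM(z;a)=M(z;b)\prod_ie(z_i;u)$,
and \eqref{eq:spec2} follows from \eqref{eq:e}. \qed

We shall use Pascal's rule in the form $d_r-d_{r+1}=|Z_{s-1,n-1-r}|$. The exponents \eqref{eq:d} belonging to $(s,n-1)$ and to $(s-1,n)$ are thus $d_{r+1}$ and $d_r-d_{r+1}$.

\begin{lem}[Pascal recursion]\label{lem:rec}
For $s,n\ge1$, the relation
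\begin{equation}\label{eq:rec}
F_{s,n}(x;a)=g^{d_0}\,F_{s,n-1}((x',tu);\tilde a)\ F_{s-1,n}(x';b)
\prod_{i=1}^{s-1}\prod_{r=0}^{n-1}e(x_it^r;u)^{d_r-d_{r+1}}
\end{equation}
holds both for $F_{s,n}=D_{s,n}$ and for $F_{s,n}=C_{s,n}V_{s,n}$.
\end{lem}

\proof
We begin with $D$. Let $m_\lambda$ be the monomial symmetric polynomial in $\xi_1,\ldots,\xi_n$. Both $m_\lambda$ and $\chi_\lambda$ are $W_n$-invariant Laurent polynomials with lexicographically leading term $z^\lambda$. So the two families indexed by $B_{s,n}$ are related by a unitriangular matrix, and we may replace $\chi_\lambda$ by $m_\lambda$ in all three determinants.

Split the rows according to whether $\lambda_n=0$ or $\lambda_n>0$, and the columns according to whether $\mu_s>0$ or $\mu_s=0$. This introduces no sign, because the bijection $B_{s,n}\to Z_{s,n}$ given by $\mu_i=|\{k\,;\,\lambda_k=s-i\}|$ preserves the order and matches the two splittings.

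If $\lambda_n=0$, then $m_\lambda$ becomes $m_{(\lambda_1,\ldots,\lambda_{n-1})}$ at $z_n=u$. If $\mu_s>0$, then $x_\mu$ is a permutation of $((x',tu)_{\mu-\epsilon_s},u)$. By \eqref{eq:spec1}, the block with $\lambda_n=0$ and $\mu_s>0$ has determinant $g^{d_0}D_{s,n-1}((x',tu);\tilde a)$.

If $\lambda_n>0$, then $m_\lambda=\xi_1\cdots\xi_n\,m_{\lambda-(1,\ldots,1)}$ and \eqref{eq:spec2} applies. As $e(u;u)=0$, the block with $\lambda_n>0$ and $\mu_s>0$ is zero. The block with $\lambda_n>0$ and $\mu_s=0$ is the matrix of $D_{s-1,n}(x';b)$, with its column $\mu$ multiplied by $\prod_{i<s}\prod_{r<\mu_i}e(x_it^r;u)$. By \eqref{eq:d} for $(s-1,n)$, the factor $e(x_it^r;u)$ occurs in $d_r-d_{r+1}$ columns. This proves \eqref{eq:rec} for $D$.

We turn to $V$. In \eqref{eq:V}, the factors with $\nu_s>0$ form $V_{s,n-1}(x',tu)$, and those with $\nu_s=0$ and $j<s$ form $V_{s-1,n}(x')$. The others are the $e(x_it^r;u)$, each occurring once for every $\nu\in\mathbb{N}^{s-1}$ with $|\nu|<n$ and $\nu_i=r$. There are $|Z_{s-1,n-1-r}|$ such $\nu$, so these factors form the last product in \eqref{eq:rec}.

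Finally, put $c_r=(qt^{-r})_\infty$ and $\gamma_r=(1-q)c_0c_{r+1}/c_1$. With $r=n-k$ the definition of $C$ reads
\begin{equation}\label{eq:C}
C_{s,n}(a)=P(a)\prod_{r=0}^{n-1}\bigg(\frac{\gamma_r^{\,s}}{(qt^{r+2-2n}/A)_\infty}\bigg)^{d_r}.
\end{equation}
When we divide by $C_{s,n-1}(\tilde a)C_{s-1,n}(b)$, the denominators containing $A$ cancel, and so do the factors indexed by two of the $b_m$. Writing $\beta_r=\prod_m(qt^{-r}u^{\pm1}/b_m)_\infty$, we are left with
$$
\frac{C_{s,n}(a)}{C_{s,n-1}(\tilde a)\,C_{s-1,n}(b)}
=\prod_{r=0}^{n-1}\frac{(\gamma_r\,c_r\,\beta_r)^{d_r}}{(\gamma_r\,c_{r+2}\,\beta_{r+1})^{d_{r+1}}}.
$$
Since $\gamma_rc_{r+2}=\gamma_{r+1}c_{r+1}$, the product telescopes to $(\gamma_0c_0\beta_0)^{d_0}=g^{d_0}$. \qed

\section{Proofs of the connection formula and the determinant formula}\label{sec:main}

It remains to put the pieces together.

\par\medskip\noindent
{\bf Proof of Theorem \ref{thm:conn}.}
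By Lemma \ref{lem:reg} we may take $f(z)=\lla\varphi,z\rra$ in \eqref{eq:interp}. \qed

\par\medskip\noindent
{\bf Proof of Theorem \ref{thm:det}.}
We use induction on $s+n$. For $n=0$ both sides of \eqref{eq:det} equal $1$. The same is true for $s=0$ and $n\ge1$: in that case only $r=n-1$ contributes to \eqref{eq:C}, and $P(a)=(qt^{1-n}/A)_\infty$ cancels the denominator.

Let $s,n\ge1$, and let $x,a,t$ be generic. Put
$$
a^*=(a_1,\ldots,a_{2s-1},\ a_{2s}a_{2s+1}a_{2s+2},\ x_s,\ x_s^{-1}).
$$
The entries of $a^*$ have product $A$, and $P(a^*)\ne0$. By Lemma \ref{lem:rec} and the induction hypothesis, \eqref{eq:det} holds for $a^*$. Proposition \ref{prop:Liouville} and \eqref{eq:C} now give
$$
\frac{D_{s,n}(x;a)}{P(a)}=\frac{D_{s,n}(x;a^*)}{P(a^*)}
=\frac{C_{s,n}(a^*)}{P(a^*)}\,V_{s,n}(x)=\frac{C_{s,n}(a)}{P(a)}\,V_{s,n}(x).
$$
Both sides of \eqref{eq:det} are holomorphic in the region \eqref{eq:domain}, the singularities of $c_{r+1}/c_1$ at $t=q,q^2,\ldots$ being removable. Hence the formula holds throughout this region. \qed

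\par\medskip\noindent
{\bf Remark.}
The determinant of the transition matrix between two interpolation bases, which is a step of the proof in \cite{IN16}, is now a consequence. Put $\varphi=\chi_\lambda$ and $z=y_\nu$ in \eqref{eq:conn} and take determinants, for any $a$ satisfying \eqref{eq:domain} with $C_{s,n}(a)\ne0$. This gives
$\det\big(E_\mu(x;y_\nu)\big)_{\mu,\nu\in Z_{s,n}}=V_{s,n}(y)/V_{s,n}(x)$
for generic $t$, which is \cite[Theorem 4.1]{IN16}.

\end{document}
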